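\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\od}{\overrightarrow{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the asymptotic bound on oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of diameter $d$ and radius $\rho$ in which every edge
lies on a cycle of length at most $\eta$. Ai, Feng, Lei and Ren proved
that $G$ has a strong orientation of diameter at most
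$6\rho+2\sum_{i=1}^{\lfloor d/2\rfloor}\min\{2i,\eta-1\}$.
This is at most $\tfrac12d^2+7d$, and the coefficient $\tfrac12$ is
optimal. We give a short self-contained proof of the full bound.
It rests on a single rule for enlarging a strong orientation, given a
colouring of the branches of a spanning forest. The rule is applied once
with three colours and then $\lfloor d/2\rfloor$ times with two.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and $G$ always denotes a
connected graph. We call $G$ \emph{bridgeless} if each of its edges lies
on a cycle. An orientation is \emph{strong} if it contains a directed
$x$--$y$ path for all vertices $x,y$. By a theorem of Robbins~\cite{R39},
the connected graphs with a strong orientation are exactly the bridgeless
ones.

We write $\dist(x,y)$ for distance in $G$, and $\dist(x,S)$ for the
distance from $x$ to the nearest vertex of a set $S$. The \emph{radius}
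of $G$ is the least value of $\max_y\dist(x,y)$, and a \emph{center} is a
vertex $x$ giving this value. A subgraph $H$ is \emph{$t$-step
dominating} if no vertex of $G$ is at distance more than $t$ from $V(H)$.
The diameter $\diam(\vec H)$ of a strong orientation $\vec H$ is its
largest directed distance, which is zero if $H$ is a single vertex.
The \emph{oriented diameter} $\od(G)$ is the least diameter of a strong
orientation of $G$, and $f(d)$ is the largest oriented diameter of a
bridgeless graph of diameter $d$.

Chv\'atal and Thomassen~\cite{CT78} placed $f(d)$ between
$\tfrac12d^2+d$ and $2d^2+2d$. The leading coefficient of the upper bound
was lowered to $1.373$ by Babu, Benson, Rajendraprasad and
Vaka~\cite{BBRV21}, and to $1$ by Ai, Lei and Ren~\cite{ALR26}.
The optimal value $\tfrac12$ was reached by Ai, Feng, Lei and
Ren~\cite{AFLR26}, who proved $f(d)\le\tfrac12d^2+7d$, and by Chen, Lin,
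Wang and Zheng~\cite{CLWZ26}, who proved $f(d)\le\lceil d^2/2\rceil+6d$.
With a much longer argument, the two groups together~\cite{Joint26}
then obtained $f(d)\le\lceil d^2/2\rceil+d+18$.

Let $\eta(G)$ be the least integer such that every edge of the bridgeless
graph $G$ lies on a cycle of length at most $\eta(G)$.
For graphs of radius $\rho$, Huang, Li, Li and Sun~\cite{HLLS14} showed
that $\od(G)\le2\sum_{i=1}^{\rho}\min\{2i,\eta(G)-1\}$.
The main theorem of~\cite{AFLR26} stops this sum at half the diameter.
Our purpose is to give a simpler proof of that theorem.

\begin{theorem}[Ai, Feng, Lei and Ren~\cite{AFLR26}]\label{thm:main}
Suppose that $G$ is bridgeless, with diameter $d\ge1$ and radius $\rho$,
and put $\eta=\eta(G)$ and $R=\lfloor d/2\rfloor$. Then
\begin{equation}\label{eq:main}
 \od(G)\le 6\rho+2\sum_{i=1}^{R}\min\{2i,\eta-1\}
 \le 6\rho+2R(R+1)\le\tfrac12d^2+7d.
\end{equation}
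Hence $f(d)\le\tfrac12d^2+7d$ for all $d\ge1$.
\end{theorem}

As in~\cite{BBRV21,AFLR26,CLWZ26,Joint26}, we first orient a subgraph
close to every vertex, called an \emph{oriented core}, and then extend
its orientation to $G$.

\begin{theorem}[\cite{AFLR26}]\label{thm:core}
Under the hypotheses of Theorem~\ref{thm:main}, some $R$-step dominating
subgraph of $G$ has a strong orientation of diameter at most $6\rho$.
\end{theorem}

The earlier proofs treat the core and the extension by separate methods.
In~\cite{AFLR26}, the core is located by applying the Helly property to a
tree decomposition indexed by an auxiliary subcubic tree. It is oriented
by merging two orientations defined from three labels, and is then
extended along shortest ears, which are rerouted where they overlap.
In~\cite{CLWZ26,Joint26}, the core is built around a cut defined by the
distances to two vertices. It is oriented by reversing a shortest path,
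and its diameter is estimated with a potential function. For the
extension, \cite{CLWZ26} quotes the radius theorem of~\cite{CT78}, and
\cite{Joint26} refines that theorem. The estimates for these two cores
are $5d$ and $3\rho+2d$. Both exceed $6\rho$ when $d>3\rho/2$, so they
do not give Theorem~\ref{thm:core}.

Here one lemma does both jobs. It says that if the branches of a spanning
forest receive $k$ colours, then all ears of length at most $m+1$ between
different colours can be added to a strong orientation at a cost of $km$
in the diameter. The term $6\rho=3\cdot2\rho$ in~\eqref{eq:main} comes
from three colours, which are read off from a smallest subtree of a
certain kind containing a ball. Each term $2\min\{2i,\eta-1\}$ comes from
two colours, which are given by a maximal independent set. The proof
needs no tree decomposition, rerouting or potential function, and it
quotes no earlier theorem.

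Several ideas are borrowed. For three colours and a single root, our
lemma is essentially the asymmetric grouping lemma
of~\cite[Lemma~3.3]{AFLR26}. That paper also uses the fact that any two
balls of radius about $d/2$ meet. A red--blue colouring based on a
shortest-path tree appears in~\cite[Section~3]{Joint26}.
Our two-colouring is the usual proof of Ore's observation~\cite{O62} that
a graph without isolated vertices has two disjoint dominating sets.
Our three-colouring adapts the familiar proof that intersecting
hypergraphs are $3$-colourable; see~\cite{EL75} for this topic.
What we add is the direct choice of the three colours, and the reduction
of the whole theorem to one orientation rule.

Section~\ref{sec:extension} gives the rule and derives the extension
step from it. Theorems~\ref{thm:core} and~\ref{thm:main} are proved in
Section~\ref{sec:core}. Section~\ref{sec:lower} recalls the matching
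lower bound.

\section{Enlarging a strong orientation}\label{sec:extension}

Let $S\subseteq V(G)$ be nonempty. An \emph{$S$-forest} is a spanning
forest $F$ of $G$ with exactly one vertex of $S$ in each component.
For a vertex $v$, let $P_v$ be the path in $F$ from $v$ to $S$, and let
$h(v)$ be its length. The components of $F-S$ are the \emph{branches}.
Exactly one edge of $F$ leaves each branch. This edge ends in $S$ and is
called the \emph{stem} of the branch.

\begin{lemma}[Orienting by colours]\label{lem:rule}
Let $\vec H$ be a strong orientation of a subgraph $H$ of $G$ with vertex
set $S$, let $F$ be an $S$-forest, and let $m\ge0$.
Colour $V(G)$ with $1,\ldots,k$ so that $S$ is monochromatic and every
branch is monochromatic. Call an edge $xy\in E(G)\setminus E(F)$
\emph{active} if $x$ and $y$ have different colours and
$h(x)+h(y)\le m$. Let $H'$ be obtained from $H$ by adding $xy$, $P_x$ and
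$P_y$ for every active edge $xy$.
Then $\vec H$ extends to a strong orientation of $H'$ of diameter at most
$\diam(\vec H)+km$.
\end{lemma}
\begin{proof}
Direct every active edge from its smaller colour to its larger colour.
For every active arc $x\to y$, direct $P_y$ towards $S$.
Direct all other edges of $F\cap H'$ away from $S$.
Each of these edges has an end outside $S$, so $\vec H$ is unchanged.

Fix an active arc $x\to y$. Its \emph{ear} $Q$ runs from $S$ to $x$ along
$P_x$, crosses to $y$, and returns to $S$ along $P_y$. It has length at
most $m+1$, so each of its vertices outside $S$ splits it into two parts
of length at most $m$. On $P_x$, the edges directed towards $S$ form a
path $P_w$, where $w\in S$ if there are none. Thus $Q$ consists of two
directed routes from $w$ to $S$: the path $P_w$, and the rest of $Q$,
which passes through $x\to y$. In particular, every vertex of $Q$ reaches
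$S$ within $m$ steps.

We show by induction on the colour $i$ of $x$ that every vertex of $Q$ is
reached from $S$ within $im$ steps. A vertex of $Q$ outside $S$ and $P_w$
is reached from $w$ within $m$ steps, so it suffices to reach each vertex
of $P_w$ within $(i-1)m$ steps. This is trivial if $w\in S$. Otherwise
$P_w\subseteq P_{y'}$ for some active arc $x'\to y'$. Then $y'$, $w$ and
$x$ lie in one branch, so $y'$ has colour $i$ and $x'$ has a smaller
colour. The induction hypothesis applies to the ear of $x'\to y'$, which
contains $P_w$.

Since $i\le k-1$, any vertex of $H'$ reaches any other, by way of
$\vec H$, within $m+\diam(\vec H)+(k-1)m$ steps.
\end{proof}

Two colours give the extension bound of~\cite{CT78,HLLS14}, in the form
stated in~\cite[Lemma~2.1]{AFLR26}.

\begin{lemma}[Extension]\label{lem:extension}
Suppose that $G$ is bridgeless and has an edge, and put $\eta=\eta(G)$.
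If $\vec H$ is a strong orientation of a $t$-step dominating subgraph
$H$, then $\vec H$ extends to a strong orientation of $G$ of diameter at
most
\[
 \diam(\vec H)+2\sum_{i=1}^{t}\min\{2i,\eta-1\}.
\]
\end{lemma}
\begin{proof}
We use induction on $t$. If $t=0$, then $H$ is spanning and the remaining
edges may take any directions. For $t\ge1$, put $S=V(H)$ and
$m=\min\{2t,\eta-1\}$. Take a breadth-first $S$-forest $F$, so that
$h(v)=\dist(v,S)\le t$ for all $v$. Call an edge $xy\notin E(F)$
\emph{short} if $h(x)+h(y)\le m$.

Some short edge leaves each branch. Indeed, a cycle of length at most
$\eta$ through the stem leaves the branch by a second edge $xy$, which is
not in $F$. The rest of this cycle is an $x$--$y$ path meeting $S$, so
$h(x)+h(y)\le\eta-1$. Also $h(x)+h(y)\le2t$.

Choose a maximal family of branches no two of which are joined by a short
edge. Give these branches colour $1$ and all other vertices colour $2$.
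Every branch now contains an end of an active edge. For colour $1$ this
follows from the previous paragraph, and for colour $2$ from maximality.
Hence the subgraph $H'$ of Lemma~\ref{lem:rule} contains every stem, and
therefore every neighbour of $S$. So $H'$ is $(t-1)$-step dominating.
Its orientation has diameter at most $\diam(\vec H)+2m$, and we apply the
induction hypothesis to it.
\end{proof}

\section{Finding the oriented core}\label{sec:core}

In this section $G$, $d$, $\rho$ and $R$ are as in
Theorem~\ref{thm:main}.

\subsection{Splitting a spanning tree into three parts}

Call a set of vertices \emph{full} if it contains the ball
$\{u:\dist(u,v)\le R+1\}$ around some vertex $v$.
Any two full sets share at least two vertices. Indeed, since $d\le2R+1$,
the balls around distinct vertices $v$ and $v'$ both contain the two ends
of a middle edge of a shortest $v$--$v'$ path. If $v=v'$, any edge at $v$
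will do.

\begin{lemma}[Three parts]\label{lem:parts}
For every spanning tree $T$ of $G$, there are a partition of $V(G)$ into
sets $A,B,C$, with $A$ possibly empty, and a vertex $z\in C$ such that
\begin{enumerate}
\item[\textup{(i)}] $B$ is the vertex set of one component of $T-z$, and
every other component lies in $A$ or in $C$;
\item[\textup{(ii)}] none of $A\cup\{z\}$, $B$ and $C$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{limb at $z$} is a set consisting of a vertex $z$ and the vertices
of some, possibly none, of the components of $T-z$. The set $V(G)$ is a
full limb. Among the full limbs at all vertices, choose a smallest one
$W$, say at $z$. As $|W|\ge2$, it contains the vertex set $B$ of a
component of $T-z$. Put $C=W\setminus B$ and $A=V(G)\setminus W$, so that
(i) holds.

Now $C$ is a limb at $z$, and $B$ is a limb at the tree neighbour of $z$
in $B$. Both are smaller than $W$, so neither is full. The set
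$A\cup\{z\}$ is not full because it shares only one vertex with $W$.
\end{proof}

\subsection{Orienting the core}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $T$ be a breadth-first tree from a center of $G$, so that every path
in $T$ has length at most $2\rho$. Take $A,B,C$ and $z$ from
Lemma~\ref{lem:parts}. Apply Lemma~\ref{lem:rule} with $S=\{z\}$, $F=T$,
$m=2\rho$ and colour classes $A,B,C$. It gives a subgraph $K$ containing
$z$, with a strong orientation of diameter at most $6\rho$.

If the ends of a non-tree edge $xy$ have different colours, then
$P_x\cup P_y$ is a path in $T$, so $xy$ is active and lies in $K$.
Let $zb$ be the stem of $B$. As it is not a bridge, some non-tree edge
leaves $B$. That edge is active, and hence $b\in V(K)$.

Now let $v$ be any vertex, and let $X$ be one of the sets $A\cup\{z\}$,
$B$, $C$ that contains $v$. Since $X$ is not full, a path of length at
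most $R+1$ from $v$ leaves $X$. So there is an edge $xy$ with $x\in X$,
$y\notin X$ and $\dist(v,x)\le R$. By~(i), either $x\in\{z,b\}$, or $xy$
is a non-tree edge whose ends have different colours. In both cases
$x\in V(K)$. Thus $K$ is $R$-step dominating.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:core} and Lemma~\ref{lem:extension} with $t=R$ give the
first inequality in~\eqref{eq:main}. The second holds because
$\sum_{i=1}^R2i=R(R+1)$, and the third because $R\le d/2$ and
$\rho\le d$.
\end{proof}

\begin{remark}
Like the construction in~\cite{AFLR26}, this one takes polynomial time.
The smallest limb at $z$ containing a given ball consists of $z$ and the
components of $T-z$ that meet the ball. So $W$ can be found among
$|V(G)|^2$ candidates. The other choices are made by breadth-first search
or greedily.
\end{remark}

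\begin{remark}
Lemma~\ref{lem:rule} also shortens the analysis of the cut of Chen, Lin,
Wang and Zheng~\cite{CLWZ26}, if one accepts $6d$ in place of their $5d$.
Let $\dist(p,q)=d$, and use the two trees of a breadth-first
$\{p,q\}$-forest as colour classes. Neither is full, because every ball
of radius $R+1$ contains a vertex at distance less than $d/2$ from $p$,
and likewise for $q$. Join the trees by the first edge $zb$ between them
on a shortest $p$--$q$ path, and apply the lemma with $S=\{z\}$, $k=2$
and $m=3d$. All other edges between the trees are active, so, as above,
we obtain an $R$-step dominating core of diameter at most $6d$.
This is enough for $f(d)\le\tfrac12d^2+7d$, but not for the first two
bounds in~\eqref{eq:main}.
\end{remark}

\section{Optimality of the leading coefficient}\label{sec:lower}

Chv\'atal and Thomassen~\cite{CT78} gave examples showing that
$f(d)\ge\lceil d^2/2\rceil+d$ for all $d\ge2$. Their examples for odd $d$
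were corrected by Kwok, Liu and West~\cite{KLW10}, and both parities are
verified in~\cite[Proposition~4.2]{AFLR26}. Together with
Theorem~\ref{thm:main}, this known bound gives the asymptotic formula
of~\cite{AFLR26,CLWZ26}.

\begin{corollary}
We have $f(d)=\tfrac12d^2+O(d)$.
\end{corollary}

\section*{Declaration on the use of artificial intelligence}

This note, including its proofs, was written by Claude, an AI system
developed by Anthropic. No computational checks were carried out.

\end{document}
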